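# Euclid's algorithm modulo 1: a short proof of the Klein–Reuter lattice basis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Reuter showed that a basis of the lattice generated by a full-rank matrix $A\in\mathbb Z^{n\times m}$ can be computed in $\tilde O((m-n)n\log|\det B|+mn^{\omega-1}\log\|A\|)$ arithmetic operations, where $B$ is a nonsingular $n\times n$ submatrix. We prove a sharper form of this theorem, with smaller output entries, from one update rule and one short lemma. A separate argument shows that the same basis can be computed in $O(mn^{\omega-1}+\log|\det B|)$ operations.

## 1. Background and results

We write $\mathcal L(A)$ for the set of integer combinations of the columns $A_1,A_2,\dots$ of $A$, and $\|A\|$ for the largest absolute value of an entry. Logarithms are to base 2.

As in [1], an *arithmetic operation* is an addition, subtraction, multiplication, division, comparison or rounding of rational numbers. Fix $\omega>2$ such that $t\times t$ matrices can be multiplied in $O(t^\omega)$ ring operations. Allowing $\omega=2$ would only add logarithmic factors.

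### Previous results

The main theorem of Klein and Reuter [1] is the following. Let $A\in\mathbb Z^{n\times m}$ have rank $n$, and let $B$ be the initially chosen set of $n$ independent columns. Then a basis of $\mathcal L(A)$ can be computed in
$$\tilde O\big((m-n)\,n\log|\det B|+mn^{\omega-1}\log\|A\|\big)$$
arithmetic operations. The entries of this basis are $\tilde O(n^2\|A\|)$ (stated in their abstract as $O(n^2\|A\|)$).

The simplest later treatment I know is their follow-up [2], restated by Reuter [3]. It keeps $B$ fixed and eliminates one coordinate at a time, working modulo 1. Its output has entries at most $n\|A\|$, or $\sqrt n\,\|A\|$ after postprocessing. It takes $\tilde O(\max\{m-n,n\}\,n^{\omega(2)-1}\log\|A\|)$ bit operations, where $\omega(2)$ is the exponent for multiplying an $n\times n$ by an $n\times n^2$ matrix.

The older approach uses triangular and Hermite forms [4, 5] and takes $\tilde O(mn^\omega\log\|A\|)$ bit operations. Li and Nguyen [6] obtain short bases this way. For square nonsingular matrices, Labahn and Storjohann [7] compute the Hermite form in about matrix multiplication time with a Las Vegas algorithm.

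### What is proved here

Let $A\in\mathbb Z^{n\times m}$ have any rank $r\ge1$. Let $B$ consist of $r$ independent columns of $A$, either prescribed or found by the algorithm, and put
$$N=[\mathcal L(A):\mathcal L(B)].$$

**Theorem 1.** *A basis $S$ of $\mathcal L(A)$ with $\|S\|\le\max\{1,r/2\}\,\|A\|$ can be computed deterministically in*
$$O\big((m-r)\,r\log N+mnr^{\omega-2}\big)$$
*arithmetic operations.*

When $r=n$ we have $N\le[\mathbb Z^n:\mathcal L(B)]=|\det B|$. So Theorem 1 implies both the running time and the size bound of [1], without hidden logarithmic factors. Its proof, in Section 2, is the main contribution. Section 3 compares it with the earlier proofs.

The following addition is proved in Section 4 and is not needed for Theorem 1.

**Theorem 2.** *The same basis can be computed deterministically in $O(mnr^{\omega-2}+\log N)$ arithmetic operations.*

For $r=n$, Hadamard's inequality turns this into $O(mn^{\omega-1}+n\log\|A\|)$. The worst-case bound in [1] is $\tilde O(mn^2\log\|A\|)$.

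### Tools

We use the elementary identity $\det\Gamma=[\Lambda:\Gamma]\det\Lambda$ for full-rank lattices $\Gamma\subseteq\Lambda$. The only algorithm we quote, besides matrix multiplication, is Gaussian elimination over a field.

**Fact** ([11]; [12, Ch. 2]). *The reduced row echelon form of an $n\times m$ matrix of rank $r\ge1$ over a field can be computed deterministically in $O(mnr^{\omega-2})$ field operations.*

## 2. Proof of Theorem 1

Compute the reduced row echelon form of $A$ over $\mathbb Q$, and let $B$ be the pivot columns of $A$. If $B$ is prescribed, move its columns to the front first. Up to the order of the columns, the nonzero rows of the echelon form are $(I\ \ X)$, where
$$A=B\,(I\ \ X),\qquad X\in\mathbb Q^{r\times k},\qquad k=m-r.$$

Put $\Lambda=\mathbb Z^r+\mathcal L(X)$. Multiplication by $B$ is injective and maps $\Lambda$ onto $\mathcal L(A)$ and $\mathbb Z^r$ onto $\mathcal L(B)$. It therefore suffices to find a basis of $\Lambda$. Also $[\Lambda:\mathbb Z^r]=N$, so
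$$\det\Lambda=1/N\qquad\text{and}\qquad\Lambda\subseteq\tfrac1N\mathbb Z^r.$$

Write $\lfloor a\rceil=\lfloor a+\frac12\rfloor$ and $\langle a\rangle=a-\lfloor a\rceil\in[-\frac12,\frac12)$. Both apply entrywise to vectors. The algorithm is:

```
Y ← I
for j = 1, …, k:                                        (pass j)
    x ← ⟨X_j⟩
    for i = 1, …, r:                                    (stage i)
        while x_i ≠ 0:
            (Y_i, x) ← (x, ⟨Y_i − ⌊Y_ii / x_i⌉ x⟩)      (a step)
return S = BY
```

Here $Y_i$ is the $i$th column of $Y$, $Y_{ii}$ is its diagonal entry, and $x_i$ is the $i$th coordinate of $x$. Each $Y_i$ is either the unit vector $e_i$ or an earlier value of $x$. Hence, at all times,

$$x\text{ and every column }Y_i\ne e_i\text{ have all their entries in }[-\tfrac12,\tfrac12).\tag{1}$$

**Lemma.** *Pass $j$ takes at most $\log N$ steps. After it, $Y$ is a lower triangular basis of $\Lambda_j=\mathbb Z^r+\mathbb ZX_1+\dots+\mathbb ZX_j$.*

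*Proof.* Let $Y^\circ$ be the value of $Y$ at the start of the pass. By induction it is a lower triangular basis of $\Lambda_{j-1}\supseteq\mathbb Z^r$, where $\Lambda_0=\mathbb Z^r$.

*Shape.* In stage $i$, both $x$ and $Y_i$ vanish in their first $i-1$ coordinates. A step preserves this and puts a nonzero number in $Y_{ii}$. So $Y$ stays lower triangular and nonsingular. The vector $v=Y_i-\lfloor Y_{ii}/x_i\rceil\,x$ formed in a step satisfies
$$|v_i|\le\tfrac12|x_i|\le\tfrac14.\tag{2}$$
In particular, $\lfloor v\rceil$ vanishes in its first $i$ coordinates.

*Invariant.* At the start of the pass, $Y$ and $x$ together generate $\Lambda_j$. Each step preserves this. Indeed, replacing $(Y_i,x)$ by $(x,v)$ is invertible over $\mathbb Z$. Replacing $v$ by $\langle v\rangle$ then subtracts $\lfloor v\rceil\in\mathbb Z^r\subseteq\mathcal L(Y^\circ)$. By triangularity, $\lfloor v\rceil$ is an integer combination of $Y^\circ_{i+1},\dots,Y^\circ_r$, and these are still columns of $Y$.

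*Count.* Stage $i$ starts with $|x_i|\le\frac12$, and by (2) each step at least halves $|x_i|$. Since $x_i\in\frac1N\mathbb Z$, the stage ends, say after $s_i$ steps. Then $|Y_{ii}|\le2^{-s_i}$, because $Y_{ii}$ is the last nonzero value of $x_i$. (If $s_i=0$, use (1).) After stage $r$ we have $x=0$, so $Y$ is a basis of $\Lambda_j\subseteq\Lambda$. Therefore
$$\frac1N=\det\Lambda\le|\det Y|=\prod_{i=1}^r|Y_{ii}|\le2^{-(s_1+\dots+s_r)}.\qquad\blacksquare$$

By the Lemma, the final $Y$ is a basis of $\Lambda$, so $S=BY$ is a basis of $\mathcal L(A)$. By (1), $\|S\|\le\max\{1,r/2\}\|A\|$.

A step costs $O(r)$ operations, so all the passes together cost $O(kr(1+\log N))$. The echelon form and the product $BY$ cost $O(mnr^{\omega-2})$, which also absorbs the term $kr$. This proves Theorem 1. $\blacksquare$

The loop does not rely on large numbers: every entry of $Y$ and $x$ is a multiple of $1/N$ in $[-1,1]$.

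## 3. Comparison with the earlier proofs

The proof in [1] changes coordinates at every exchange and charges the exchange to a drop in the determinant. To reach the stated bounds it needs:

- four update formulas for the matrix of coordinates;
- a row-by-row pivoting rule, and the fact that integral rows stay integral;
- a delayed product of elementary matrices, and a sparsity argument to update it cheaply;
- a separate estimate of coefficient growth.

The proof in [2], as summarized in [3], avoids changing coordinates. For each row it computes a common denominator and uses extended gcds to construct a lattice vector on the nearest translate of a hyperplane. It then moves the other generators into that hyperplane, and must show that they generate the section of the lattice there. Its running-time analysis, which is aimed at bit complexity, adds a pivoting rule and a structure theorem on denominators.

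Section 2 uses none of these devices. Correctness holds because each step is a composition of elementary column operations. For the running time, each generator is treated on its own, with no amortization. Centred reduction modulo 1 starts every run of Euclid's algorithm at a number of absolute value at most $\frac12$, so the diagonal of $Y$ bounds the number of steps just taken. The same reduction gives the size bound. In particular, once the coordinates of a generator are known, inserting it costs $O(r(1+\log N))$ operations in the worst case, without looking at later generators.

The ingredients have clear precedents:

- Bases that are triangular relative to a sublattice, with small coefficients, are classical [8, Chs. I and V].
- Modular reduction during triangularization is due to Domich, Kannan and Trotter [9], among others.
- Micciancio and Warinschi [10] insert columns one at a time into a triangular basis.
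- Solving once in the coordinates of $B$ and returning $BY$ comes from [1], as does rounding to the nearest integer.
- Working modulo 1 in those coordinates, and relating the product of the pivots to the determinant, appear in [2, 3].

What is new is their combination into a single update rule, and the direct per-generator count in the Lemma.

## 4. Proof of Theorem 2

We perform the same steps, but compute the quotients from scalars and apply the column operations in blocks. The block recursion is in the style of Schönhage [13] and Hafner and McCurley [4]. The additional point is that all the runs of Euclid's algorithm together cost only $O(rk+\log N)$ operations, so no unit-cost gcd is needed.

Reduce every $X_j$ to $\langle X_j\rangle$ at the outset, and store the vector $x$ of pass $j$ in column $X_j$. Call stage $i$ of pass $j$ the *cell* $(i,j)$. By (2), reduction modulo 1 never changes coordinate $i$ during this cell. In that coordinate the cell is just Euclid's algorithm on the two numbers $Y_{ii}$ and $X_{ij}$, and these determine all its quotients.

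**The total number of steps.** Suppose a cell takes $s$ steps and changes $Y_{ii}$ from $a$ to $b$. We claim that
$$s\le2+\log|a/b|.$$
The number $a$ is a nonzero integer multiple of the gcd $b$, so $|b|\le|a|$. This settles the case $s\le2$.

For $s>2$, note that the first remainder has absolute value at most $|a|$, since the multiple of $X_{ij}$ nearest to $a$ is at least as close to $a$ as $0$ is. This remainder becomes $Y_{ii}$ in the second step, and each later step at least halves $|Y_{ii}|$. So $|b|\le2^{2-s}|a|$, as claimed.

When we sum over all cells, the logarithms telescope. Since $|\det Y|$ goes from $1$ to $1/N$,
$$\text{the total number of steps is at most }\ 2rk+\log N.\tag{3}$$

**A modulus.** Let $d$ be the least common denominator of the entries of $X$. Then $d$ divides $N$ and $\Lambda\subseteq\frac1d\mathbb Z^r$. To find $d$, run the loop in dimension one, with the $rk$ entries of $X$ as generators. It returns $Y=\pm1/d$. By (3) applied to that instance, this costs $O(rk+\log d)$ operations.

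**A cell as a matrix.** It suffices to know $(Y\ \ X)$ modulo 1. By (1), every entry is its own centred residue, except for diagonal entries of $Y$ equal to 1. These are exactly the diagonal entries with residue 0, since $Y_{ii}\ne0$.

Modulo 1, a step with quotient $q$ multiplies the pair of columns $(Y_i\ \ X_j)$ on the right by
$$\begin{pmatrix}0&1\\1&-q\end{pmatrix}.$$
So a cell with $s$ steps acts by an integer $2\times2$ matrix. This matrix matters only modulo $d$, and it can be found from $Y_{ii}$ and $X_{ij}$ in $O(1+s)$ operations.

**Blocks of cells.** Two cells with different $i$ and different $j$ use disjoint columns, so they commute. We may therefore run the cells in any order in which $(i,j)$ comes after $(i-1,j)$ and $(i,j-1)$.

Let $P$ and $Q$ be intervals of indices of length at most $t$, where $t$ is a power of two. The cells in $P\times Q$ act only on the columns $Y_i$ $(i\in P)$ and $X_j$ $(j\in Q)$. Their joint effect is right multiplication of these columns by an integer matrix $U$ of order at most $2t$. Their quotients, and hence $U$, are determined by the submatrix $W$ of these columns in the rows $P$.

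We compute $U$ modulo $d$ from a copy of $W$ by recursion. The case $t=1$ is a single cell. Otherwise, halve both intervals and recurse on
$$P_1\times Q_1,\quad P_2\times Q_1,\quad P_1\times Q_2,\quad P_2\times Q_2$$
in this order, skipping empty blocks. After each call, extend the returned matrix by the identity on the other columns. Multiply it into $W$ modulo 1, and into the running product $U$ modulo $d$.

Apart from the steps counted in (3), the cost satisfies
$$T(t)\le4\,T(t/2)+O(t^\omega),\qquad\text{so}\qquad T(t)=O(t^\omega).$$

**The total cost.** Take $P=\{1,\dots,r\}$, and split $\{1,\dots,k\}$ into $\lceil k/r\rceil\le m/r$ intervals $Q$ of length at most $r$. For each interval in turn, compute $U$ and apply it. This gives the same $Y$ as in Section 2 in $O(mr^{\omega-1}+\log N)$ operations. The echelon form and the product $BY$ add $O(mnr^{\omega-2})$. $\blacksquare$

All matrices stored in this recursion have entries of $O(1+\log N)$ bits. Both theorems count arithmetic operations, as the main theorem of [1] does. They do not improve the bit complexity obtained in [2].
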